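\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\title{\Large Maximum independent set in embedded graphs\\
with few odd faces, via orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

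\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fiorini, Kober, and McFarland: a maximum weight independent set can be found in polynomial time in graphs of bounded Euler genus $g$ embedded with a bounded number $k$ of vertex-disjoint odd faces. After $\cO(g+k)$ vertices are deleted, every independent set consists of sinks of an orientation in which almost every remaining face has equally many forward and backward edges. These orientations fall into polynomially many classes, and each class is handled by one linear program. The proof uses only Euler's formula, linear algebra, and linear programming, and does not distinguish orientable from non-orientable surfaces.
\end{abstract}

\section{Introduction}
\subsection{Contribution}

In the \textsc{Maximum Weighted Independent Set} problem (MIS) we look for a heaviest set of pairwise non-adjacent vertices in a vertex-weighted graph. The problem is easy on bipartite graphs and \textsf{NP}-hard on planar graphs~\cite{GJ}. A plane graph is bipartite exactly when it has no odd face, which suggests using odd faces to measure the difficulty of an embedded instance. Fiorini, Kober, and McFarland~\cite{FKM} recently showed that this works on every surface. We give a simpler proof of their main theorem, with an explicit exponent.

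\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph, given with a cellular embedding in a surface of Euler genus $g$ in which no $k+1$ odd faces are pairwise vertex-disjoint. For any weights $w\colon V(G)\to\Q_{\ge0}$, a maximum weight independent set of $G$ can be computed in time $n^{\cO(g+k+1)}$.
\end{theorem}

As usual, running times omit a factor polynomial in the encoding length of $w$. The theorem covers even-faced graphs on the torus and plane graphs with boundedly many odd faces. These two cases answer questions of Thomass\'e and of Choi, Gorsky, Kim, McFarland, and Wiederrecht~\cite{Choi}; see~\cite{FKM} for the history.

The proof in~\cite{FKM} first hits the odd faces using a treewidth bound, and then eliminates them with subdivisions and new handles. It makes the graph 2-connected with facewidth at least two, makes the weights edge-induced by the Nemhauser--Trotter theorem, and describes a lattice of slack vectors. It then passes to the dual of a double cover, where it calls the algorithms of~\cite{CEN,MSW} for minimum cost circulations in a given homology class. A rounding lemma from~\cite{FJWY} recovers an independent set.

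We keep the idea of hitting the odd faces, for which we give a direct counting argument. All the later steps are replaced by two short lemmas on orientations of the remaining graph (Lemmas~\ref{lem:orient} and~\ref{lem:integral}). The only algorithmic black box is linear programming.

\subsection{Related work}

Gerards~\cite{Ger89} solved MIS on graphs with no odd $K_4$, a class containing the plane graphs with two odd faces. Conforti, Fiorini, Huynh, Joret, and Weltge~\cite{CFHJW} solved it for bounded genus and bounded odd cycle packing number, and Fiorini, Joret, Weltge, and Yuditsky~\cite{FJWY} removed the bound on the genus. Two ideas from~\cite{CFHJW,FKM} are present in our proof. One is to trace the edges missed by an independent set as closed walks in the dual. The other is to enumerate polynomially many homology classes, which here become counts of forward edges along a few cycles.

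Orientations have a long history in this area. Gerards~\cite{Ger89,Ger94} reduces to a circulation problem through one orientation in which the numbers of forward and backward edges differ by at most one on every cycle. Pretzel~\cite{Pretzel} studied the classes of orientations in which these differences are prescribed. Optimizing over the sinks within one class (Lemma~\ref{lem:integral}) is a variant of the cyclic stable set problem of Bessy and Thomass\'e~\cite{BT}, whose weighted form Seb\H{o}~\cite{Sebo} solved by network flows. We claim no novelty for that lemma. Potentials also underlie the linear programs in~\cite{CEN}, and flows with prescribed homology are used to color near-quadrangulations in~\cite{BDHL}. Our contribution is Lemma~\ref{lem:orient}, which shows that polynomially many classes capture all independent sets, and the resulting route to Theorem~\ref{thm:main}.

To hit the odd faces, \cite{FKM} uses $\cO(k^2g)$ vertices, following Gollin et al.~\cite{Gollin}. Our Lemma~\ref{lem:hit} uses $24k+g$. Its strategy, finding a face whose neighbors can all be hit by a few vertices, is that of the Efficient Cycle Lemma of Schlomberg, Thiele, and Vygen~\cite{STV}.

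\subsection{Extensions}

Our linear programs do not depend on the weights, so they also describe the convex hull of the incidence vectors of independent sets. For bounded genus and bounded odd cycle packing number, a polynomial-size description was given in~\cite{CFHJW}.

\begin{corollary}\label{cor:xc}
For $G$ as in Theorem~\ref{thm:main}, the independent set polytope of $G$ is a projection of a polyhedron defined by $n^{\cO(g+k+1)}$ inequalities.
\end{corollary}

It is conjectured in~\cite{FKM} that the problem is fixed-parameter tractable. That paper also reports a claimed proof by Barish, in Lean and without a write-up. We have not examined that proof, and we do not address the conjecture.

\section{Algorithm overview}

The terms used here are defined in Section~\ref{sec:prelim}. In Section~\ref{sec:pre} we find a set $X$ of at most $24k+g$ vertices meeting every odd face. We will try all choices of the solution inside $X$, so the real task lies in $H=G-X$. From the embedding we keep only the boundary walks of the faces that avoid $X$. They form a structure of the following kind.

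\begin{definition}
A \emph{face system} of a graph $H$ is a family $\cW$ of closed walks of positive even length that together traverse each edge at most twice. Its \emph{corank} is the codimension of its span in the binary cycle space of $H$.
\end{definition}

Our face system has corank at most $g+|X|$. This leaves a problem in which no surface appears.

\begin{problem}\label{prob:system}
Find a maximum weight independent set in a graph $H$, given weights $w\colon V(H)\to\Q_{\ge0}$ and a face system $\cW$ of $H$ of corank $r$.
\end{problem}

Add $r$ cycles to $\cW$ so that it spans the cycle space, and classify the orientations of $H$ by the number of forward steps on each of these walks. In Section~\ref{sec:orient} we show that every independent set consists of sinks of an orientation in which the walks of $\cW$ go forward exactly half of the time, up to a total error of $r$. Such orientations lie in $n^{\cO(r)}$ classes. In Section~\ref{sec:lp} we show that one linear program finds the heaviest set of sinks over a whole class. Section~\ref{sec:final} assembles the algorithm.

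\section{Preliminaries}\label{sec:prelim}

\subsection{Walks and orientations}

Graphs are simple, except for one auxiliary multigraph in Section~\ref{sec:orient}. An \emph{arc} of $H$ is an ordered pair $(u,v)$ with $uv\in E(H)$. A closed walk $W=v_0v_1\dots v_\ell$, where $v_\ell=v_0$, has \emph{length} $|W|=\ell$ and \emph{steps} $(v_{i-1},v_i)$ for $1\le i\le\ell$. We regard a cycle as a closed walk by choosing a start and a direction. For a real function $t$ on the arcs, put
\[
t(W):=\sum_{i=1}^{\ell}t(v_{i-1},v_i).
\]
We encode an \emph{orientation} as the function $t$ with $t(u,v)=1$ and $t(v,u)=0$ whenever the edge $uv$ is directed from $u$ to $v$. A step $(u,v)$ is \emph{forward} if $t(u,v)=1$ and \emph{backward} otherwise, so $t(W)$ counts the forward steps of $W$. A vertex $v$ is a \emph{sink} if $t(u,v)=1$ for all its neighbors $u$.

We use that a polytope given by rational inequalities can be tested for emptiness in polynomial time, and that if it is nonempty, a vertex maximizing a given linear function can be found in polynomial time~\cite{Sch}.

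\subsection{The cycle space}

We identify edge sets with vectors in $\Z_2^{E(H)}$. The \emph{cycle space} $\cZ(H)$ is the span of the cycles. If $H$ has $c$ components, its dimension is $|E(H)|-|V(H)|+c$. An edge set is orthogonal to $\cZ(H)$ if and only if it is a \emph{cut}, that is, the set of edges with exactly one end in some $U\subseteq V(H)$.

For a closed walk $W$, let $[W]\in\cZ(H)$ be the set of edges that it traverses an odd number of times. The \emph{span} of a family of closed walks is the span of these vectors, and the family is \emph{spanning} if its span is $\cZ(H)$. We record a standard fact.

\begin{lemma}\label{lem:potential}
Let $\cC$ be a spanning family of closed walks in $H$. Let $d$ be a real function on the arcs with $d(u,v)=-d(v,u)$ for every arc and $d(W)=0$ for every $W\in\cC$. Then there is $p\in\R^{V(H)}$ with $d(u,v)=p(v)-p(u)$ for every arc.
\end{lemma}

\begin{proof}
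Choose $p$ so that the identity holds on a maximal forest $T$, and let $d'(u,v):=d(u,v)-p(v)+p(u)$. The equations $d'(W)=0$ for $W\in\cC$ form a homogeneous system with integer coefficients and one unknown for each of the $m=\dim\cZ(H)$ edges outside $T$. Modulo $2$, its rows are the restrictions of the vectors $[W]$ to these edges. Restriction is injective on $\cZ(H)$, since $T$ contains no cycle, so the system has rank $m$ modulo $2$. It therefore has an odd $m\times m$ minor, and $d'=0$.
\end{proof}

\subsection{Surfaces and graph embeddings}

We need only the following facts, which can be found in~\cite{MT}. Let $G$ have at least one edge and be cellularly embedded in a surface of Euler genus $g$, with face set $F(G)$. Then $G$ is connected, and Euler's formula gives
\[
|V(G)|-|E(G)|+|F(G)|=2-g.
\]
Each face $F$ is bounded by a closed walk $W_F$, and these walks together traverse each edge twice, once for each of its sides. The \emph{vertices} of $F$ are those of $W_F$, and $F$ is \emph{odd} if $|W_F|$ is odd. Finally, a simple graph with $N$ vertices that embeds in the surface, cellularly or not, has at most $3(N+g)$ edges. We call this the \emph{edge bound}.

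\section{Preprocessing}\label{sec:pre}

Throughout this section, $G$ has at least one edge and is cellularly embedded in a surface of Euler genus $g$.

\subsection{Hitting the odd faces}

\begin{lemma}\label{lem:hit}
If $\cF$ is a set of faces, no $k+1$ of which are pairwise vertex-disjoint, then some set of at most $24k+g$ vertices meets every face in $\cF$.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $m=|\cF|$. If $m\le g$, take one vertex from each face. So assume $m>g$, which forces $k\ge1$.

Choose an inclusion-minimal set $R\subseteq V(G)$ such that any two distinct faces of $\cF$ with a common vertex have a common vertex in $R$. Let $I$ be the simple bipartite incidence graph between $\cF$ and $R$. Placing a point inside each face of $\cF$ embeds $I$ in the surface.

By minimality, each $v\in R$ is the only common vertex in $R$ of some two faces of $\cF$, and different vertices give different pairs of faces. Keep only the two corresponding edges of $I$ at each $v\in R$, and suppress $v$. The result is an embedded simple graph on $\cF$ with $|R|$ edges. The edge bound, applied to this graph and then to $I$, gives
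\[
|R|\le3(m+g)\qquad\text{and}\qquad |E(I)|\le3(m+|R|+g)\le12(m+g)<24m.
\]
Hence some $F\in\cF$ has at most $23$ vertices in $R$. These vertices, together with an arbitrary vertex of $F$, meet $F$ and every face of $\cF$ that shares a vertex with $F$. No $k$ of the other faces of $\cF$ are pairwise vertex-disjoint, so by induction $24(k-1)+g$ further vertices meet them all.
\end{proof}

\subsection{The remaining faces}

\begin{lemma}\label{lem:corank}
Suppose that $X\subseteq V(G)$ meets every odd face. Then the boundary walks of the faces avoiding $X$ form a face system $\cW$ of $G-X$ of corank at most $g+|X|$.
\end{lemma}

\begin{proof}
Only the corank needs an argument. View sets of faces as vectors over $\Z_2$, and consider the linear map $\partial A:=\sum_{F\in A}[W_F]$. An edge lies in $\partial A$ when exactly one of its two sides belongs to a face in $A$. Going once around a vertex $v$, we see that
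\begin{equation}\label{eq:around}
\text{if $\partial A$ has no edge at $v$, then $A$ contains all or none of the faces at $v$.}
\end{equation}
As $G$ is connected, it follows that the kernel of $\partial$ is $\{\emptyset,F(G)\}$. So the image $\cB$ of $\partial$ has dimension $|F(G)|-1$, and by Euler's formula it has codimension $g$ in $\cZ(G)$. Consequently $\cB\cap\cZ(G-X)$ has codimension at most $g$ in $\cZ(G-X)$.

Let $\cA:=\{A:\partial A\in\cZ(G-X)\}$, so that $\partial\cA=\cB\cap\cZ(G-X)$. Fix one face at each vertex of $X$. The members of $\cA$ that contain none of these faces form a subspace $\cA_0$ of codimension at most $|X|$. By~\eqref{eq:around}, they consist of faces avoiding $X$. Thus $\partial\cA_0$ lies in the span of $\cW$, and it has codimension at most $g+|X|$ in $\cZ(G-X)$.
\end{proof}

\section{Nearly balanced orientations}\label{sec:orient}

The next lemma is the main step of the proof.

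\begin{lemma}\label{lem:orient}
Let $\cW$ be a face system of $H$ of corank $r$, and let $S$ be an independent set of $H$. Then $H$ has an orientation $t$ in which every vertex of $S$ is a sink and
\begin{equation}\label{eq:balance}
\sum_{W\in\cW}\Bigl|\,t(W)-\tfrac12|W|\,\Bigr|\le r.
\end{equation}
\end{lemma}

\begin{proof}
Direct every edge with an end in $S$ towards that end. Call the other edges, and the steps along them, \emph{slack}. The non-slack steps of a walk $W\in\cW$ come in pairs, a forward step into $S$ followed cyclically by a backward step out of $S$. Since $|W|$ is even, $W$ has an even number of slack steps. List them in order and group them into \emph{couples}: the first with the second, the third with the fourth, and so on. Given directions for the slack edges, a couple is \emph{balanced} if it has one forward and one backward step. The left side of~\eqref{eq:balance} is at most the total number of unbalanced couples.

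Form a multigraph $\Gamma$ whose nodes are the slack edges. For each couple, add a link between the edges used by its two steps, which is a loop if they coincide. Every edge is traversed at most twice, so each component of $\Gamma$ is a path or a cycle. Go along a component, directing its first node arbitrarily and each later node so as to balance the couple that links it to its predecessor. This balances all couples of the component except possibly the one that closes a cycle. Call a component \emph{bad} if no choice of directions for its nodes balances all its couples. It suffices to prove that at most $r$ components are bad.

Suppose that $K_0,\dots,K_r$ are distinct bad components, viewed as disjoint subsets of $E(H)$. Their span has dimension $r+1$. Each $K_i$ is orthogonal to $[W]$ for all $W\in\cW$, because the steps of $W$ in $K_i$ come in couples. As $\cW$ has corank $r$, orthogonality to all of $\cZ(H)$ imposes only $r$ further linear conditions. Hence some nonempty union $L$ of the sets $K_i$ is a cut, say between $U$ and $V(H)\setminus U$.

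Direct the edges of $L$ away from $U$. Along any walk, the steps in $L$ alternately leave and enter $U$, so they are alternately forward and backward. The two steps of a couple in $L$ have no slack step between them, and hence no step in $L$ between them. So every couple in $L$ is balanced, contradicting that the components making up $L$ are bad.
\end{proof}

\begin{remark}
The error term in~\eqref{eq:balance} cannot be dropped. The walks $12341$, $12431$, and $14231$ bound the faces of $K_4$ in the projective plane. In any orientation $t$ they have $2t(1231)+3$ forward steps in total, so they cannot have two each. On a surface, the bad components are disjoint one-sided curves crossing the slack edges, and our dimension count replaces the classical bound on the number of such curves. This picture is not needed in the proof.
\end{remark}

\section{Reducing to a linear program}\label{sec:lp}

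Let $\cC$ be a spanning family of closed walks in $H$, and let $b\in\Z^{\cC}$. Define $P(b)$ as the set of pairs $(x,t)$, where $x$ is a real function on the vertices and $t$ is a real function on the arcs, such that
\begin{align*}
t(u,v)+t(v,u)&=1 &&\text{for every edge } uv,\\
t(W)&=b(W) &&\text{for every } W\in\cC,\\
x(v)&\le t(u,v) &&\text{for every arc } (u,v),\\
0\le x(v)&\le1 &&\text{for every vertex } v.
\end{align*}
These constraints force $0\le t\le1$, so $P(b)$ is a polytope. Its integer points are exactly the pairs in which $t$ is an orientation with $t(W)=b(W)$ for all $W\in\cC$, and $x$ is the incidence vector of a set of sinks of $t$. A set of sinks is independent.

\begin{lemma}\label{lem:integral}
If $P(b)$ contains an integer point, then all its vertices are integer points.
\end{lemma}

\begin{proof}
Let $(x_0,t_0)$ be an integer point of $P(b)$. To each pair $p,q\in\R^{V(H)}$ associate the pair $(x,t)$ given by
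\begin{equation}\label{eq:param}
x(v)=p(v)-q(v),\qquad t(u,v)=t_0(u,v)+p(v)-p(u).
\end{equation}
This pair satisfies all the equations defining $P(b)$. It satisfies the inequalities if and only if
\begin{equation}\label{eq:diff}
p(u)-q(v)\le t_0(u,v)\ \text{ for every arc }(u,v),\qquad
0\le p(v)-q(v)\le1\ \text{ for every vertex }v.
\end{equation}
Moreover, every $(x,t)\in P(b)$ has the form~\eqref{eq:param}: apply Lemma~\ref{lem:potential} to $t-t_0$ to obtain $p$, and put $q=p-x$.

Take such $p$ and $q$, pick $\theta\in[0,1)$ uniformly at random, and replace every coordinate $a$ of $p$ and $q$ by $\lfloor a+\theta\rfloor$. Each inequality in~\eqref{eq:diff} bounds the difference of two coordinates by an integer, so it remains true. Through~\eqref{eq:param} we obtain a random integer point of $P(b)$. Its expectation is $(x,t)$, because $\lfloor a+\theta\rfloor$ has expectation $a$. Thus every point of $P(b)$ is a convex combination of integer points of $P(b)$.
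\end{proof}

\section{Final algorithm}\label{sec:final}

\begin{theorem}\label{thm:system}
Problem~\ref{prob:system} can be solved in time $n^{\cO(r+1)}$ on graphs with at most $n$ vertices.
\end{theorem}

\begin{proof}
By Gaussian elimination, select $r$ fundamental cycles $C_1,\dots,C_r$ of a maximal forest of $H$ that extend $\cW$ to a spanning family $\cC$. Call $b\in\Z^{\cC}$ \emph{admissible} if
\[
\sum_{W\in\cW}\Bigl|\,b(W)-\tfrac12|W|\,\Bigr|\le r
\qquad\text{and}\qquad
0\le b(C_i)\le n\ \text{ for } 1\le i\le r.
\]
An integer vector of $\ell_1$-norm at most $r$ is a sum of $r$ vectors, each of which is zero or a signed unit vector. So we can list the admissible vectors, and there are at most $(2|\cW|+1)^r(n+1)^r$ of them. This is $n^{\cO(r)}$, since $|\cW|\le|E(H)|$.

For each admissible $b$ with $P(b)\neq\emptyset$, compute a vertex $(x,t)$ of $P(b)$ maximizing $\sum_v w(v)x(v)$. If this vertex is an integer point, record the independent set $\{v:x(v)=1\}$. Return the heaviest recorded set.

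To see that this is correct, let $S$ be a maximum weight independent set. Let $t$ be the orientation that Lemma~\ref{lem:orient} gives for $S$, and put $b(W):=t(W)$ for $W\in\cC$. Then $b$ is admissible, and the incidence vector of $S$ forms with $t$ an integer point of $P(b)$. By Lemma~\ref{lem:integral}, the vertex computed for this $b$ is an integer point, so we record a set of weight at least $w(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ has an edge. Try vertex sets in order of size until one, say $X$, meets every odd face. By Lemma~\ref{lem:hit} we have $|X|\le24k+g$, so this takes time $n^{\cO(g+k+1)}$. By Lemma~\ref{lem:corank}, the faces avoiding $X$ give a face system of $H=G-X$ of corank $r\le24k+2g$.

For each independent set $Y\subseteq X$, let $N(Y)$ be the set of its neighbors in $H$. Let $w_Y$ be the weighting of $H$ that is zero on $N(Y)$ and agrees with $w$ elsewhere. Use Theorem~\ref{thm:system} to find an independent set $S_Y$ of $H$ of maximum $w_Y$-weight. Then $Y\cup(S_Y\setminus N(Y))$ is independent in $G$ and has weight $w(Y)+w_Y(S_Y)$. Return the heaviest of these sets.

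If $S$ is any independent set of $G$ and $Y=S\cap X$, then $w_Y(S_Y)\ge w_Y(S\setminus X)=w(S\setminus X)$. So the returned set has weight at least $w(S)$. The calls to Theorem~\ref{thm:system} take total time $2^{|X|}n^{\cO(r+1)}=n^{\cO(g+k+1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:xc}]
Keep the notation above. Take an independent set $Y\subseteq X$ and an admissible $b$ for which $P(b)$ has an integer point. Restrict $P(b)$ to the face on which $x$ vanishes on $N(Y)$, project away $t$, and extend $x$ to $X$ by the incidence vector of $Y$. By Lemma~\ref{lem:integral}, the resulting polytope is a convex hull of incidence vectors of independent sets of $G$. By Lemma~\ref{lem:orient}, every independent set occurs for some $Y$ and $b$. Balas~\cite{Balas} showed that if $M$ nonempty polytopes are each projections of polytopes with at most $s$ inequalities, then the convex hull of their union is a projection of a polyhedron with $\cO(M(s+1))$ inequalities. Here $M=n^{\cO(g+k+1)}$ and $s=\cO(n^2)$.
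\end{proof}

\medskip
\noindent\textbf{AI disclosure.}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
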